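\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\E{{\bf E}}

\begin{document}

\title{A short proof of Fourati's representation of stable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Fourati obtained an exponential representation for the density of the power $-\alpha/(1-\alpha)$ of a positive $\alpha$-stable variable, together with its behavior at zero and at infinity in the slit plane. We give a short proof of this theorem for all $\alpha\in\,]0,1[$. The steepest descent paths are replaced by an explicit parabola, on which the integrand has a Gaussian bound valid in the whole slit plane. The rest is Cauchy's formula.
\end{abstract}

\maketitle

{\bf R\'esum\'e}

S. Fourati a obtenu une repr\'esentation exponentielle de la densit\'e de la puissance $-\alpha/(1-\alpha)$ d'une variable $\alpha$-stable positive, ainsi que son comportement en z\'ero et \`a l'infini dans le plan fendu. Nous en donnons une preuve courte, o\`u une parabole explicite remplace les chemins de plus grande pente.

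\section{Introduction}

Fix $\alpha\in\,]0,1[$ and let $S_\alpha$ be the positive stable variable with $\E[e^{-\lambda S_\alpha}]=e^{-\lambda^\alpha}$. We write $g_\alpha$ for its density and set
$$\beta=\frac{\alpha}{1-\alpha},\qquad \delta=(1-\alpha)\alpha^{\beta}.$$
The subject of this note is the density $G_\alpha(x)=\beta^{-1}x^{-1/\alpha}g_\alpha(x^{-1/\beta})$ of $S_\alpha^{-\beta}$.

Interest in $G_\alpha$ comes from the hyperbolically completely monotone (HCM) functions of L. Bondesson \cite{bond}. P. Bosch and Th. Simon \cite{BS} proved Bondesson's conjecture that $g_\alpha$ is HCM exactly when $\alpha\le 1/2$, and conjectured the same for $G_\alpha$. S. Fourati showed that $G_\alpha$ is HCM for $\alpha\in[1/3,1/2]$ \cite{Fou13}, but not for $\alpha<1/3$ \cite{Fou16}. For later work we refer to T. Hasebe, Th. Simon and M. Wang \cite{HSW} and to M. Wang \cite{Wang}. Both of Fourati's results rest on a representation of $G_\alpha$ in the slit plane. It is the main theorem of \cite{Fou16}, and it is Theorem \ref{main} below.

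The difficulty is to control $e^{\delta z}G_\alpha(z)$ at infinity, uniformly up to the cut. In \cite{Fou13} this is done by a sketch of the steepest descent method, with a change of branch near the cut. In \cite{Fou16} the descent paths are constructed implicitly, for two branches of the phase and a range of directions. They give a rough bound, which is completed by Laplace's method on the cut and by a Liouville argument. One could also quote E. M. Wright's expansion of the generalized Bessel function \cite{Wright} (see also \cite{Paris}), whose proof is again a steepest descent analysis.

We need no descent path. We integrate along a parabola through the saddle point, where the exponent takes the form $-y^2q(\zeta)$ for one elementary function $q$. The arithmetic-geometric mean inequality and the minimum principle bound $\Re q$ from below. This gives the sharp estimate at infinity, with its error term, in all directions at once.

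The other ingredients are known. The definition of $\theta$ as a boundary argument, and the use of the series to find the sign of $\Im G_\alpha$ on the cut, are taken from \cite{Fou13}. Parabolic contours are common in numerical Laplace inversion \cite{WT}, and L. Aceto and F. Durastante \cite{AD} use them to compute Wright's function. The passage from a Stieltjes transform to its exponential form is classical \cite[Theorems 6.10 and 7.3]{SSV}; we include the few lines it takes here.

Part 2 collects three classical formulas. Part 3 contains the estimate at infinity and part 4 the proof of the theorem. In part 5, as an application, we recover the failure of the Bosch--Simon conjecture.

\section{Preliminaries}

Let $\Omega=\C\setminus\,]-\infty,0]$. Powers, logarithms and arguments are principal. Limits and $O$-terms in $\Omega$ are uniform in $\arg z$, and constants depend only on $\alpha$. For $r>0$, $H(-r^+)$ is the limit of $H$ at $-r$ from the upper half plane.

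\subsection{The series of a stable density}

Our only input on stable laws, up to the end of part 4, is the classical expansion (\cite{Pol}, \cite[XVII.6]{Fel})
\begin{equation}\label{pollard}
g_\alpha(x)=\frac1\pi\sum_{n\ge1}(-1)^{n-1}\frac{\Gamma(n\alpha+1)}{n!}\sin(\pi n\alpha)\,x^{-n\alpha-1},\qquad x>0 .
\end{equation}
After a change of variable it reads
\begin{equation}\label{series}
G_\alpha(z)=\sum_{n\ge1}(-1)^{n-1}a_n\sin(\pi n\alpha)\,z^{n(1-\alpha)-1},
\qquad a_n=\frac{\Gamma(n\alpha+1)}{\pi\beta\,n!}.
\end{equation}
The power series $\sum a_nx^n$ has infinite radius of convergence. Hence (\ref{series}) continues $G_\alpha$ analytically to $\Omega$, and continuously to each side of $]-\infty,0[$.

\subsection{The formulas of Hankel and Cauchy}

For $a>0$, let $P$ be the parabola $\{v^2:\Re v=a\}$, oriented by increasing $\Im v$. It surrounds the negative axis, and $\Re u=2a^2-|u|$ for $u\in P$. It is therefore an admissible contour in Hankel's formula
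\begin{equation}\label{hankel}
\frac1{2i\pi}\int_P e^u u^p\,du=\frac1{\Gamma(-p)}=-\frac{\Gamma(p+1)\sin\pi p}{\pi},\qquad p\ge0 .
\end{equation}

\begin{lemma}\label{cauchy}
Let $H$ be analytic on $\Omega$, real on $]0,+\infty[$, and continuous up to each side of $]-\infty,0[$. If $zH(z)\to0$ as $z\to0$ and $H(z)\to0$ as $z\to\infty$, then
$$H(z)=-\frac1\pi\int_0^\infty\frac{\Im H(-r^+)}{z+r}\,dr,\qquad z\in\Omega .$$
\end{lemma}

\begin{proof}
Apply Cauchy's formula in $\{u\in\Omega:\varepsilon<|u|<R\}$. The contributions of the two circles vanish as $\varepsilon\to0$ and $R\to\infty$. The values of $H$ on the two sides of the cut are conjugate, so these sides together give the stated integral.
\end{proof}

In both uses of this lemma the integral converges absolutely.

\section{A sharp estimate of $G_\alpha$}

\begin{lemma}\label{estimate}
Let $c_\infty=(2\pi\beta)^{-1/2}\alpha^{\beta/2}$. There is a constant $C$ such that
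$$\bigl|\sqrt z\,e^{\delta z}G_\alpha(z)-c_\infty\bigr|\le \frac{C}{|z|},\qquad z\in\Omega .$$
\end{lemma}

The proof relies on the function
$$q(\zeta)=\alpha^\beta\,\frac{\alpha\zeta^2+1-\alpha-\zeta^{2\alpha}}{(\zeta-1)^2}.$$
The numerator has a double zero at $1$, with second derivative $4\alpha(1-\alpha)$. Thus $q$ is analytic on $\Omega$ and $q(1)=2\alpha\delta$.

\begin{lemma}\label{positive}
There is $m>0$ such that $\Re q\ge m$ on $\Omega$.
\end{lemma}

\begin{proof}
The function $\Re q$ is harmonic on $\Omega$ and extends continuously to the Riemann sphere. Its value is $\delta$ at $0$, $\alpha^{\beta+1}$ at $\infty$, and
$$\alpha^\beta\,\frac{\alpha r^2+1-\alpha-r^{2\alpha}\cos2\pi\alpha}{(1+r)^2}$$
at $-r<0$. The last quantity is positive, since $r^{2\alpha}\le\alpha r^2+1-\alpha$ and $\cos2\pi\alpha<1$. So $\Re q$ has a positive minimum on the compact set $]-\infty,0]\cup\{\infty\}$, and the minimum principle concludes.
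\end{proof}

\begin{lemma}\label{parabola}
Let $z\in\Omega$. Then $\zeta=1+iy/\sqrt z$ belongs to $\Omega$ for all real $y$, and
\begin{equation}\label{gauss}
\sqrt z\,e^{\delta z}G_\alpha(z)=\frac\delta\pi\int_{-\infty}^{+\infty}\zeta\,e^{-y^2q(\zeta)}\,dy .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{series}) and (\ref{hankel}), for each of the parabolas $P$,
\begin{equation}\label{contour}
\beta z\,G_\alpha(z)=\sum_{n\ge0}\frac{(-z^{1-\alpha})^n}{n!}\,\frac1{2i\pi}\int_Pe^uu^{n\alpha}\,du
=\frac1{2i\pi}\int_P e^{u-u^\alpha z^{1-\alpha}}\,du .
\end{equation}
Sum and integral may be exchanged because $e^{-|u|+|u|^\alpha|z|^{1-\alpha}}$ is integrable on $P$. Since $\Re\sqrt z>0$, we may choose for $P$ the parabola
$$u=\alpha^{\beta+1}(\sqrt z+iy)^2=\alpha^{\beta+1}z\zeta^2,\qquad y\in\R .$$
The number $\zeta=(\sqrt z+iy)/\sqrt z$ is a quotient of two points of the right half plane. Hence $\zeta\in\Omega$ and $(\sqrt z+iy)^{2\alpha}=z^\alpha\zeta^{2\alpha}$. Using $\alpha(\beta+1)=\beta$, we find
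$$u-u^\alpha z^{1-\alpha}+\delta z=\alpha^\beta z\,(\alpha\zeta^2-\zeta^{2\alpha}+1-\alpha)=z(\zeta-1)^2q(\zeta)=-y^2q(\zeta).$$
Finally $\alpha^{\beta+1}=\beta\delta$, so $du=2i\beta\delta\sqrt z\,\zeta\,dy$, and (\ref{contour}) becomes (\ref{gauss}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{estimate}]
For $y>0$ and $s$ such that $1\pm s\in\Omega$, put
$$K_y(s)=(1+s)e^{-y^2q(1+s)},\qquad D_y(s)=K_y(s)+K_y(-s)-2K_y(0).$$
Lemma \ref{positive} gives $|D_y(s)|\le(4+2|s|)e^{-my^2}$. It follows that
$$|D_y(s)|\le6|s|^2e^{-my^2}.$$
Indeed, this is immediate for $|s|\ge1$. On the unit disc, $D_y$ is analytic, even, zero at $0$ and bounded by $6e^{-my^2}$, so it is Schwarz's lemma for a double zero. Now
$$\frac\delta\pi\int_0^\infty2K_y(0)\,dy=\frac\delta\pi\sqrt{\frac{\pi}{2\alpha\delta}}=c_\infty .$$
Grouping $y$ with $-y$ in (\ref{gauss}), we obtain
$$\bigl|\sqrt z\,e^{\delta z}G_\alpha(z)-c_\infty\bigr|
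=\frac\delta\pi\left|\int_0^\infty D_y\Bigl(\frac{iy}{\sqrt z}\Bigr)dy\right|
\le\frac{6\delta}{\pi|z|}\int_0^\infty y^2e^{-my^2}dy ,$$
which is the required bound.
\end{proof}

\section{The main result}

\begin{theorem}[Fourati {\cite[Theorem 4.1]{Fou16}}]\label{main}
For each $\alpha\in\,]0,1[$ there is a continuous function $\theta:\,]0,+\infty[\,\to\,]0,1[$ such that, for $z\in\Omega$,
\begin{equation}\label{rep}
G_\alpha(z)=G_\alpha(1)\,e^{-\delta(z-1)}\exp\int_0^\infty\Bigl(\frac1{z+t}-\frac1{1+t}\Bigr)\theta(t)\,dt .
\end{equation}
In addition, uniformly in $\arg z$,
\begin{align}
G_\alpha(z)&=c_0\,z^{-\alpha}\bigl(1+O(|z|^{1-\alpha})\bigr), & z&\to0,\label{zero}\\
G_\alpha(z)&=c_\infty\,z^{-1/2}e^{-\delta z}\bigl(1+O(|z|^{-1})\bigr), & z&\to\infty,\label{infinity}
\end{align}
where $c_0=(\pi\beta)^{-1}\Gamma(\alpha+1)\sin\pi\alpha$ and $c_\infty=(2\pi\beta)^{-1/2}\alpha^{\beta/2}$.
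\end{theorem}

\begin{proof}
The series (\ref{series}) gives (\ref{zero}), and Lemma \ref{estimate} gives (\ref{infinity}). On the cut, the series becomes
\begin{equation}\label{cut}
G_\alpha(-r^+)=\sum_{n\ge1}a_n\sin(\pi n\alpha)\,e^{-i\pi n\alpha}\,r^{n(1-\alpha)-1}.
\end{equation}
Its imaginary part is $-\sum a_n\sin^2(\pi n\alpha)\,r^{n(1-\alpha)-1}<0$. Therefore
$$\theta(r)=-\frac1\pi\arg G_\alpha(-r^+)$$
is continuous, with values in $]0,1[$.

Let $F(z)=e^{\delta z}G_\alpha(z)$. By (\ref{zero}) and (\ref{infinity}), Lemma \ref{cauchy} applies to $F$:
$$F(z)=\frac1\pi\int_0^\infty\frac{e^{-\delta r}\,|\Im G_\alpha(-r^+)|}{z+r}\,dr .$$
Thus $F(z)$ is positive for $z>0$ and non-real for non-real $z$. So all values of $F$ lie in $\Omega$, including those on the two sides of the cut, and the principal logarithm of $F$ is well defined. The function
$$H(z)=\frac{\log F(z)-\log F(1)}{z-1}$$
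is analytic on $\Omega$, real on $]0,+\infty[$ and continuous up to each side of the cut, with $\Im H(-t^+)=\pi\theta(t)/(1+t)$. By (\ref{zero}) and (\ref{infinity}), $\log F(z)=O(|\log|z||)$ at $0$ and at $\infty$. Hence Lemma \ref{cauchy} also applies to $H$, and
$$\log F(z)-\log F(1)=\int_0^\infty\frac{(1-z)\,\theta(t)}{(z+t)(1+t)}\,dt .$$
Taking exponentials gives (\ref{rep}).
\end{proof}

{\bf Remark.} The statement in \cite{Fou16} prints $2\pi\beta$ in place of $\pi\beta$ in $c_0$. This is a misprint. The value above is the one computed in the proof of Proposition 4.3 there, and it agrees with $G_{1/2}(x)=(2\sqrt\pi)^{-1}x^{-1/2}e^{-x/4}$.

\section{Non HCM property of $G_\alpha$}

By Bondesson's characterization \cite[Chapter 5]{bond}, written as in \cite{Fou16}, every HCM function has the form
$$c\,\exp\left(-ax-\frac bx+\int_0^\infty\Bigl(\frac1{x+t}-\frac1{1+t}\Bigr)\eta(t)\,dt\right)$$
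with $a,b\ge0$, $c>0$ and $\eta$ non decreasing. If $G_\alpha$ has this form, then (\ref{rep}) and Stieltjes inversion give $\eta=\theta$ almost everywhere, so $\theta$ is non decreasing.

\begin{corollary}[Fourati \cite{Fou16}]
If $\alpha\notin[1/3,1/2]$, then $G_\alpha$ is not HCM.
\end{corollary}

The subordination identity used below comes from \cite{Fou16}. We conclude from it by Fatou's lemma, which treats all $\alpha<1/3$ together.

\begin{proof}
The uniform estimates (\ref{zero}) and (\ref{infinity}) extend to the cut, so $\theta(0^+)=\alpha$ and $\theta(+\infty)=1/2$. Suppose that $G_\alpha$ is HCM. Then $\theta\le1/2$, which excludes $\alpha>1/2$. It also gives $\Re G_\alpha(-r^+)\ge0$, that is, by (\ref{cut}),
$$\varphi(y):=\sum_{n\ge1}\frac{\Gamma(n\alpha+1)}{n!}\sin(2\pi n\alpha)\,y^n\ge0,\qquad y>0 .$$

Assume $\alpha<1/3$, and set $\gamma=1-2\alpha$ and $\kappa=\alpha/\gamma$; both lie in $]0,1[$. We have $\sin2\pi n\alpha=(-1)^{n-1}\sin\pi n\gamma$, and the negative moments of $S_\kappa$ are $\E[S_\kappa^{-p}]=\Gamma(1+p/\kappa)/\Gamma(1+p)$. Integrating term by term, which is allowed since $\gamma<1$, and comparing with (\ref{pollard}), we get $\E[\varphi((xS_\kappa)^{-\alpha})]=\pi x^\kappa g_\gamma(x^\kappa)$ for $x>0$. Equivalently,
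$$\int_0^\infty\varphi(t^{-\alpha})\,x^{-1-\kappa}g_\kappa(t/x)\,dt=\pi g_\gamma(x^\kappa).$$
Let $x\to0$. The right side tends to $0$, by (\ref{infinity}) for the index $\gamma$. By (\ref{pollard}), $x^{-1-\kappa}g_\kappa(t/x)$ tends to a positive multiple of $t^{-1-\kappa}$. Fatou's lemma then forces $\varphi=0$ on $]0,+\infty[$, which contradicts $\varphi'(0)>0$.
\end{proof}

\end{document}
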